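\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\kCol}[1]{\textup{\textsc{#1-Colouring}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newtheorem{open}[theorem]{Problem}

\title{A Short Proof for 3-Colouring Probe $P_5$-Free Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for 3-Colouring Probe $P_5$-Free Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph algorithms}
\keywords{colouring, probe graph, induced path, dominating set}

\begin{document}
\maketitle

\begin{abstract}
A graph is probe $P_5$-free if it can be turned into a graph with no induced five-vertex path by adding edges inside some independent set~$N$. Paulusma, Rauch and van Leeuwen (STACS 2026) proved that \kCol{3} can be solved in polynomial time on these graphs when $N$ is given. We give a short, elementary proof of their theorem. After a standard reduction, it suffices to try a constant number of precolourings of dominating sets, so the only external result we need is that 2-SAT is polynomial-time solvable. The proof also shows that $3$-colourability of a probe $P_5$-free graph can be decided in polynomial time when $N$ is \emph{not} given.
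\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-colouring} of a graph assigns to each vertex a colour from $\{1,\dots,k\}$ so that the two ends of every edge are coloured differently. The problem \kCol{$k$} asks if a given graph has a $k$-colouring. It is \NP-complete already for $k=3$~\cite{GJ79}. We consider it for graphs that exclude an induced path once some unknown edges have been added.

\subparagraph*{$H$-Free Graphs}
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$. We write $P_t$ for the $t$-vertex path. Polynomial-time algorithms for \kCol{3} on $P_5$-free graphs were given by Woeginger and Sgall~\cite{WS01}, who start from a precoloured triangle, and by Randerath, Schiermeyer and Tewes~\cite{RST02}, who precolour a small dominating set. Both algorithms end with a reduction to 2-SAT. The result was later extended to every fixed number of colours~\cite{HKLSS10} and, for three colours, to $P_7$-free graphs~\cite{BCMSSZ18}.

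\subparagraph*{Probe $H$-Free Graphs}
In the probe model of Zhang et al.~\cite{Z94}, the vertices of a graph~$G$ are split into a set $P$ of \emph{probes} and an independent set $N$ of \emph{non-probes}. The triple $(G,P,N)$ is a \emph{partitioned probe $H$-free graph} if there is a set $F\subseteq\binom{N}{2}$ whose addition to the edge set gives an $H$-free graph $G+F$. The set $F$ is not part of the input. A graph is \emph{probe $H$-free} if it admits such a partition. For example, every bipartite graph is probe $P_5$-free, as one of its two classes can be completed to a clique.

\subsection*{Related Work}
Paulusma, Rauch and van Leeuwen obtained the following dichotomy. Its polynomial part is the main result of their paper.

\begin{theorem}[\cite{PRL26}]\label{thm:main}
Restricted to partitioned probe $P_t$-free graphs, \kCol{3} has a polynomial-time algorithm for $t\le5$, and is \NP-complete for every $t\ge6$.
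\end{theorem}

\noindent
Their proof of the polynomial part is the only one we know of. It singles out a non-bipartite component of $G[P]$, propagates colours through it from a carefully chosen odd cycle, and then sorts probes and non-probes into a number of types, which are analysed in twelve claims. It uses a theorem of Camby and Schaudt~\cite{CS16} on connected dominating sets, the algorithm for $P_5$-free graphs~\cite{HKLSS10}, and a 2-SAT formula with additional clauses.

\subsection*{Our Results}
Our main contribution, in Section~\ref{sec:poly}, is a proof of the polynomial part of Theorem~\ref{thm:main} in three short claims. It works with any induced odd cycle of $G[P]$. It needs no iterated propagation, no earlier result on $P_5$-free graphs and no change to the standard 2-SAT formula. To cover all of Theorem~\ref{thm:main}, we include a hardness proof in Section~\ref{sec:hard}.

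It is noted in~\cite{PRL26} that the partition could be dropped from the input if probe $P_5$-free graphs could be recognized in polynomial time, which is left open there. In Section~\ref{sec:con} we observe that our proof gives this conclusion without a recognition algorithm.

\begin{theorem}\label{thm:nopartition}
Given only a probe $P_5$-free graph $G$, without a partition into probes and non-probes, one can decide in polynomial time if $G$ is $3$-colourable.
\end{theorem}

\subparagraph*{Proof Ideas}
We begin as in~\cite{PRL26}: either $G[P]$ is bipartite and $G$ is $3$-colourable, or $G[P]$ has a short odd cycle $C$, which we precolour. We then look at the components of $G-N_G[C]$ rather than those of $G[P]$. Each of them is completely joined to its neighbourhood in $G+F$. One observation (Lemma~\ref{lem:transfer}) carries enough of this back to $G$ that probes and non-probes need not be told apart afterwards. Either one more precoloured vertex yields a dominating set, or we can safely precolour one bipartition class of each undominated component.

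The forbidden paths in Claims~\ref{cl:pieces} and~\ref{cl:U} have counterparts in~\cite{PRL26}, whose strategy in turn builds on~\cite{WS01}. Precolouring one bipartition class is also considered at the end of the proof in~\cite{PRL26}, where the difficulty of choosing the class leads to the additional clauses. Claim~\ref{cl:side} makes this choice by a Kempe exchange. Deleting vertices with nested neighbourhoods and exploiting bipartite neighbourhoods are standard in the area; see, for example, \cite{BCMSSZ18,JKMNP}.

\section{Preliminaries}\label{sec:pre}

Let $G$ be a finite simple graph and let $S,T\subseteq V(G)$. We write $G[S]$ for the subgraph induced by $S$, and $N_G(S)$ for the set of vertices outside $S$ with a neighbour in $S$. We set $N_G[S]=S\cup N_G(S)$ and $N_G(v)=N_G(\{v\})$. The set $S$ \emph{dominates} $T$ if $T\subseteq N_G[S]$, and it dominates $G$ if it dominates $V(G)$. A vertex is \emph{complete} to $T$ if it is adjacent to all vertices of $T$, and a set is complete to $T$ if all its vertices are. We identify an induced cycle with its vertex set.

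We need two lemmas. The first is the usual reduction to 2-SAT.

\begin{lemma}[Edwards~\cite{E86}]\label{lem:edwards}
Given a graph $G$, a set $S$ that dominates $G$ and a map $\psi\colon S\to\{1,2,3\}$, one can in polynomial time extend $\psi$ to a $3$-colouring of $G$ or report that this is impossible.
\end{lemma}
\begin{proof}
Allow only colour $\psi(v)$ at $v\in S$, and only the colours missing from $\psi(N_G(v)\cap S)$ at $v\notin S$. Take a Boolean variable for every vertex and every colour allowed at it. Require that each vertex takes an allowed colour and that no two adjacent vertices take the same colour. At most two colours are allowed at each vertex, so this is an instance of 2-SAT, which can be solved in linear time~\cite{APT79}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $N$ be an independent set of a graph $G$ and let $F\subseteq\binom N2$. Let $S\subseteq V(G)$ be nonempty and let $T\subseteq N_G(S)$. If $S$ is complete to $T$ in $G+F$, then some vertex of $S$ is complete to $T$ in $G$.
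\end{lemma}
\begin{proof}
If $S$ has a vertex outside $N$, take that vertex, as it meets no edge of $F$. Otherwise $T\subseteq N_G(S)$ is disjoint from $N$, so no edge of $F$ meets $T$ and any vertex of $S$ will do.
\end{proof}

\section{The Proof of the Polynomial Part of Theorem~\ref{thm:main}}\label{sec:poly}

For $t\le5$, every $P_t$-free graph is $P_5$-free, so it suffices to prove the following.

\begin{theorem}\label{thm:poly}
Given a partitioned probe $P_5$-free graph $(G,P,N)$, one can in polynomial time find a $3$-colouring of $G$ or report that there is none.
\end{theorem}

\begin{proof}
As long as there are distinct vertices $x,y$ with $N_G(x)\subseteq N_G(y)$, we delete $x$. This is safe, since $x$ and $y$ are non-adjacent and $x$ can later copy the colour of $y$. We then treat each component separately. If the neighbourhood of some vertex contains an odd cycle, we report that there is no $3$-colouring. As partitioned probe $P_5$-free graphs are closed under vertex deletion, we may thus assume that $G$ is \emph{reduced}, meaning that $G$ is connected and
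\begin{description}
\item[(R1)] no two distinct vertices $x,y$ satisfy $N_G(x)\subseteq N_G(y)$;
\item[(R2)] the neighbourhood of every vertex induces a bipartite graph.
\end{description}
For the analysis, fix $F\subseteq\binom N2$ such that $G^*=G+F$ is $P_5$-free. Adjacency refers to $G$ unless we mention $G^*$. Note that a probe has the same neighbours in both graphs.

If $G[P]$ is bipartite, we use two colours on $P$ and the third on $N$. Otherwise, let $C$ be any induced odd cycle of $G[P]$. As $G[P]$ is $P_5$-free, $C$ has length $3$ or $5$. We define
\begin{itemize}
\item $R=V(G)\setminus N_G[C]$;
\item $B$, the set of vertices of $N_G(C)$ that are adjacent to two consecutive vertices of $C$;
\item $U$, the set of vertices of $N_G(C)\setminus B$ that have a neighbour in $R$.
\end{itemize}
A \emph{piece} is the vertex set of a component of $G[R]$. As $G$ is connected, every piece $Q$ satisfies $\emptyset\ne N_G(Q)\subseteq B\cup U$. As $C\subseteq P$, there is no edge between $C$ and $R$, even in $G^*$.

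\subparagraph*{The structure around $C$}
We first describe how the pieces attach to $B\cup U$.

\begin{claim}\label{cl:pieces}
For every piece $Q$, some $q\in Q$ is complete to $N_G(Q)$, and some $a\in N_G(Q)$ is complete to $Q$.
\end{claim}
\begin{claimproof}
Let $v\in N_G(Q)$. Then $v$ has a neighbour on $C$ and, by (R2), also a non-neighbour. So $C$ has an edge $cc'$ such that $v$ is adjacent to $c$ but not to $c'$. Suppose that $v$ is not complete to $Q$ in $G^*$. As $G[Q]$ is connected, it has an edge $rr'$ such that, in $G^*$, $v$ is adjacent to $r$ but not to $r'$. Then $r'rvcc'$ is an induced $P_5$ in $G^*$, a contradiction. Hence $N_G(Q)$ and $Q$ are complete to each other in $G^*$, and Lemma~\ref{lem:transfer} with $(S,T)=(Q,N_G(Q))$ gives $q$.

If some $x\in Q$ had no neighbour in $N_G(Q)$, then $x$ would be a non-probe. Hence $N_G(x)\subseteq Q\cap P\subseteq N_G(v)$ for any $v\in N_G(Q)$, contradicting (R1). So Lemma~\ref{lem:transfer} also applies with $(S,T)=(N_G(Q),Q)$, and gives $a$.
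\end{claimproof}

\begin{claim}\label{cl:U}
Some $c\in C$ is complete to $U$, or $C\cup B\cup\{u\}$ dominates $G$ for some $u\in U$.
\end{claim}
\begin{claimproof}
Assume that no vertex of $C$ is complete to $U$; in particular, $U\neq\emptyset$. Let $v\in U$, and let $r\in R$ be a neighbour of $v$. The neighbours and non-neighbours of $v$ cannot alternate around the odd cycle $C$. As $v\notin B$, two non-neighbours are consecutive, so $C$ contains a path $cc'c''$ on which $c$ is the only neighbour of $v$. The path $rvcc'c''$ is not induced in $G^*$, and its only possible chord is $cc''$. Hence $C$ is a triangle, and every $v\in U$ has exactly one neighbour on $C$, which we call $c_v$.

Let $v,w\in U$ with $c_v\ne c_w$, and let $d$ be the third vertex of $C$. Suppose that, in $G^*$, some $r\in R$ is adjacent to $v$ but not to $w$. Then $G^*$ contains the induced path
\[
r\,v\,w\,c_w\,d\quad\text{if } vw\in E(G^*),\qquad\text{or}\qquad r\,v\,c_v\,c_w\,w\quad\text{if } vw\notin E(G^*),
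\]
a contradiction. By symmetry, $N_{G^*}(v)\cap R=N_{G^*}(w)\cap R$. This equality also holds if $c_v=c_w$, since we can compare both $v$ and $w$ with a vertex of $U$ that is not adjacent to $c_v$.

So $U$ is complete to $T=N_G(U)\cap R$ in $G^*$. By Lemma~\ref{lem:transfer}, some $u\in U$ is complete to $T$ in $G$. By Claim~\ref{cl:pieces}, every vertex of $R$ has a neighbour in $B\cup U$, and thus in $B\cup\{u\}$. All other vertices are dominated by $C$.
\end{claimproof}

\subparagraph*{Colouring $G$}
Every $3$-colouring of $G[C\cup B]$ is determined by its restriction to $C$. Hence there are at most $3^5$ such colourings $\psi$, and we test for each of them if it extends to $G$.

If $C\cup B\cup\{u\}$ dominates $G$ for some $u\in U$, we try the three colours for $u$ and apply Lemma~\ref{lem:edwards}. Otherwise, by Claim~\ref{cl:U}, some $c\in C$ is complete to $U$. We rename the colours so that $\psi(c)=1$. Then \emph{no extension of $\psi$ uses colour $1$ on $U$}. Call a piece \emph{open} if $B$ does not dominate it.

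\begin{claim}\label{cl:side}
For every open piece $Q$, we can find in polynomial time a set $Z_Q\subseteq Q$ that dominates $Q$ and has the following property. Every $3$-colouring $\varphi$ of $G$ extending $\psi$ can be turned, by recolouring only vertices of $Q$, into a $3$-colouring in which all of $Z_Q$ has colour~$1$.
\end{claim}
\begin{claimproof}
Take $q$ and $a$ from Claim~\ref{cl:pieces}. As $Q$ is open, $a\in U$. By (R2), the connected graph $G[Q]$ is bipartite. Let $X$ and $Y$ be its classes, where $q\in X$. Any $\varphi$ as in the claim avoids the colour $\varphi(a)$ on $Q$. So it gives all of $X$ the colour $\varphi(q)$, and all of $Y$ the colour different from $\varphi(a)$ and $\varphi(q)$.

If $\psi(b)=1$ for some $b\in N_G(Q)\cap B$, let $Z_Q=Y$. As $q$ is adjacent to $b$ and $Q$ is open, we have $Q\ne\{q\}$, so $Y$ dominates $Q$. Neither $a$ nor $q$ has colour $1$ under $\varphi$, so all of $Y$ already has colour $1$.

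Otherwise, let $Z_Q=X$, which dominates $Q$. Now $\varphi$ does not use colour $1$ on $N_G(Q)\subseteq B\cup U$. It does not use $\varphi(q)$ there either, as $q$ is complete to $N_G(Q)$. So, if $\varphi(q)\neq1$, we may exchange the colours $1$ and $\varphi(q)$ on $Q$, after which all of $X$ has colour $1$.
\end{claimproof}

We extend $\psi$ to a map $\psi'$ by giving colour $1$ to $Z_Q$ for every open piece $Q$. The pieces are disjoint, so applying Claim~\ref{cl:side} to one open piece after another shows that $\psi$ extends to a $3$-colouring of $G$ if and only if $\psi'$ does. The domain of $\psi'$ dominates $G$, because $C$ dominates $V(G)\setminus R$ and each piece $Q$ is dominated by $B$ or by $Z_Q$. We finish by applying Lemma~\ref{lem:edwards} to $\psi'$. All steps take polynomial time, and none of them uses $F$.
\end{proof}

\section{The Proof of the NP-Completeness Part of Theorem~\ref{thm:main}}\label{sec:hard}

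This part already has a short proof in~\cite{PRL26}, by reduction from a precolouring problem on bipartite graphs. We use the same idea, namely that the probes induce a triangle plus isolated vertices, but reduce directly from \kCol{3}. It suffices to treat $t=6$.

\begin{theorem}[\cite{PRL26}]\label{thm:hard}
Deciding if a partitioned probe $P_6$-free graph is $3$-colourable is \NP-complete.
\end{theorem}
\begin{proof}
Membership in \NP{} is clear. Given a graph $G_0$, we construct $(G,P,N)$ as follows. Take the vertices of $G_0$, without their edges, as non-probes. Add a triangle of probes $c_1,c_2,c_3$ and non-probes $b_1,b_2,b_3$, where $b_i$ is adjacent to the two vertices $c_j$ with $j\ne i$. For every edge $xy$ of $G_0$ and every colour $i$, let $j$ and $k$ be the other two colours, and add three new vertices: a non-probe $z$ adjacent to $c_i$, a probe $p$ adjacent to $x,z,b_j$, and a probe $p'$ adjacent to $y,z,b_k$.

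In a $3$-colouring of $G$ we may assume that $c_i$, and hence $b_i$, has colour $i$ for every $i$. Consider one triple $z,p,p'$ as above, so $z$ must have colour $j$ or $k$. If $x$ and $y$ both have colour $i$, then $p$ or $p'$ has neighbours of all three colours. If $x$ does not have colour $i$, then giving $z$ colour $k$ leaves a colour for each of $p$ and $p'$. The same holds, with colour $j$ on $z$, if $y$ does not have colour $i$. Hence $G$ is $3$-colourable if and only if $G_0$ is.

An induced path in $G+\binom N2$ contains at most two non-probes, and if it contains two, they are consecutive. Deleting its non-probes leaves at most two paths in $G[P]$, with no edge between them. As $G[P]$ consists of a triangle and isolated vertices, these paths have at most three vertices in total. So $G+\binom N2$ is $P_6$-free.
\end{proof}

\section{Additional Results and Concluding Remarks}\label{sec:con}

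The statements of Claims~\ref{cl:pieces} and~\ref{cl:U} mention neither $P$ nor $N$. This lets us remove the partition from the input.

\begin{proof}[Proof of Theorem~\ref{thm:nopartition}]
The initial reduction in the proof of Theorem~\ref{thm:poly} does not use the partition, so we may assume that $G$ is reduced. For every induced cycle $C$ of length $3$ or $5$ in $G$, define $R$, $B$, $U$ and the pieces as before. Call $C$ \emph{good} if the statements of Claims~\ref{cl:pieces} and~\ref{cl:U} hold for it. In polynomial time we find a good cycle or learn that there is none.

If there is a good cycle, we run the step ``Colouring $G$''. It gives the correct answer, as it uses only (R2) and these two statements. Suppose there is none, and let $(P,N)$ be any partition witnessing that $G$ is probe $P_5$-free. We proved that every induced odd cycle of $G[P]$ is good. Hence $G[P]$ is bipartite, and we correctly report that $G$ is $3$-colourable.
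\end{proof}

\noindent
In the last case the algorithm shows that a $3$-colouring exists without producing one. This raises the following question.

\begin{open}
Can a $3$-colouring of a $3$-colourable probe $P_5$-free graph be found in polynomial time if no partition is given?
\end{open}

\noindent
Finally, our proof does not answer the question from~\cite{PRL26} about \kCol{$k$} on partitioned probe $P_5$-free graphs for $k\ge4$. With four or more colours, (R2) can no longer be assumed, and a precoloured dominating set may leave three colours available at a vertex.

\begin{thebibliography}{99}

\bibitem{APT79}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
\emph{Inf. Process. Lett.}, 8(3):121--123, 1979.

\bibitem{BCMSSZ18}
F.~Bonomo, M.~Chudnovsky, P.~Maceli, O.~Schaudt, M.~Stein, and M.~Zhong.
Three-coloring and list three-coloring of graphs without induced paths on seven vertices.
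\emph{Combinatorica}, 38(4):779--801, 2018.

\bibitem{CS16}
E.~Camby and O.~Schaudt.
A new characterization of $P_k$-free graphs.
\emph{Algorithmica}, 75(1):205--217, 2016.

\bibitem{E86}
K.~Edwards.
The complexity of colouring problems on dense graphs.
\emph{Theor. Comput. Sci.}, 43:337--343, 1986.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{HKLSS10}
C.~T. Ho\`ang, M.~Kami\'nski, V.~V. Lozin, J.~Sawada, and X.~Shu.
Deciding $k$-colorability of $P_5$-free graphs in polynomial time.
\emph{Algorithmica}, 57(1):74--81, 2010.

\bibitem{JKMNP}
V.~Jel\'inek, T.~Klimo\v{s}ov\'a, T.~Masa\v{r}\'ik, J.~Novotn\'a, and A.~Pokorn\'a.
On 3-coloring of $(2P_4,C_5)$-free graphs.
arXiv:2011.06173, 2020.

\bibitem{PRL26}
D.~Paulusma, J.~Rauch, and E.~J. van Leeuwen.
Colouring probe $H$-free graphs.
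In \emph{Proc. STACS 2026}, volume 364 of \emph{LIPIcs}, article 73, 2026. Full version: arXiv:2505.20784.

\bibitem{RST02}
B.~Randerath, I.~Schiermeyer, and M.~Tewes.
Three-colourability and forbidden subgraphs. II: Polynomial algorithms.
\emph{Discrete Math.}, 251:137--153, 2002.

\bibitem{WS01}
G.~J. Woeginger and J.~Sgall.
The complexity of coloring graphs without long induced paths.
\emph{Acta Cybernetica}, 15(1):107--117, 2001.

\bibitem{Z94}
P.~Zhang, E.~A. Schon, S.~G. Fischer, E.~Cayanis, J.~Weiss, S.~Kistler, and P.~E. Bourne.
An algorithm based on graph theory for the assembly of contigs in physical mapping of DNA.
\emph{Comput. Appl. Biosci.}, 10(3):309--317, 1994.

\end{thebibliography}
\end{document}
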